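\documentclass[twocolumn,aip,jcp,reprint]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{A short proof that linear programming bounds on the stationary distributions of the chemical master equation converge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stationary averages of the chemical master equation (CME) can be bounded by solving linear programs on truncations of the state space. Kuntz, Thomas, Stan and Barahona showed that these bounds converge to the extreme stationary averages, even if the CME has several stationary solutions. Their proof rests on a weak$^*$ convergence theorem for the feasible points of the programs. Here, we give a shorter proof of the full result that needs no such theorem. We subtract from the objective a small multiple of the function that defines the truncations. The vectors that overshoot the claimed limit then lie in a decreasing sequence of compact sets with no common point, so these sets are eventually empty. The proof uses no optimal points, weak$^*$ convergence or Fatou's lemma. It also shows that the lower bounds converge for every non-negative objective, whatever its growth.
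\end{abstract}

\maketitle

\section{Introduction}

Many of the molecules that control the behaviour of a cell are present in small numbers, and their counts fluctuate at random. The chemical master equation (CME) describes these fluctuations, and its stationary solutions are used to summarise them over long times. Since there is one stationary equation per state, and typically infinitely many states, computations are usually restricted to a finite truncation of the state space.

Truncation schemes have a long history\cite{Seneta,Wolf} and remain under active study.\cite{Dayar,Gupta,Review,Infanger} Most of them presuppose a unique stationary solution. Kuntz, Thomas, Stan and Barahona\cite{KTSB} introduced a scheme that does not: given a bound on one stationary moment, it encloses stationary averages by means of two finite linear programs (LPs). Their main theorem (Theorem~15 in Ref.~\onlinecite{KTSB}) gives the enclosures and states that the LP values converge to the smallest and largest stationary averages. Their bounds on distributions and marginals are derived from it.

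The substance of the theorem is its convergence statement, whose proof is deferred to a companion paper (Theorem~3.5, Corollary~3.6 and Appendix~A of Ref.~\onlinecite{CILP}). That proof, the simplest we know of, follows a sequence of optimal points to its limit. A diagonal argument extracts a pointwise convergent subsequence. Fatou's lemma shows that the limit obeys the moment bound. A uniform tail estimate then upgrades pointwise convergence to weak$^*$ convergence, from which one deduces that the limit has unit mass and that the objective values converge to its average.

Here, we show that this control of the limit is unnecessary. After a small penalty is subtracted from the objective, overshooting the largest stationary average leads to finitely many linear conditions that become \emph{more restrictive} as the truncation grows. A vector satisfying all of them could be normalised into a stationary solution with an average above the largest one. Hence the conditions are inconsistent for all large truncations, and the theorem follows. Apart from elementary facts about series, we use only the compactness of a countable product of intervals.

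The ingredients have precedents. The LPs and the bounds for a fixed truncation are those of Ref.~\onlinecite{KTSB}. Compactness in the product topology is a standard tool for countably infinite LPs,\cite{Romeijn,Ghate} and coercive costs are a standard hypothesis in the approximation of infinite LPs.\cite{HLL} Perturbing an objective by a small coercive term is a known device in optimisation over unbounded sets.\cite{Mai} It is also familiar that pointwise limits of truncated solutions are multiples of a stationary one.\cite{Wolf} What we contribute is the use of the penalty to obtain nested sets, which removes the convergence theory for feasible points from the proof.

The paper is organised as follows. Section~\ref{sec:notation} defines the LPs. Section~\ref{sec:bounds} introduces the idea through birth-death processes, proves the theorem for arbitrary networks, and deduces the bounds on a unique distribution and its marginals. Section~\ref{sec:discussion} compares the two proofs.

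\section{Notation and definitions}
\label{sec:notation}

Consider $m$ reactions with propensities $a_j\geq0$ and stoichiometric vectors $v_j$ on a state space $\s\subseteq\mathbb{N}^n$. The rate matrix $Q$, assumed totally stable and conservative on $\s$, has entries
\begin{equation}
\label{eq:Q}
q(x,y):=\sum_{j=1}^m a_j(x)\big(1_{x+v_j}(y)-1_x(y)\big),
\end{equation}
where $1_x$ is the indicator of $x$. We need just one property of $Q$: \emph{each column has finitely many non-zero entries}. Indeed, $q(z,x)=0$ unless $z$ is one of $x,x-v_1,\dots,x-v_m$.

For a non-negative vector $\rho=(\rho(x))_{x\in\s}$, we write
\begin{gather*}
\rho(A):=\sum_{x\in A}\rho(x),\qquad
\av{f}{\rho}:=\sum_{x\in\s}f(x)\rho(x),\\
\rho Q(x):=\sum_{z\in\s}\rho(z)q(z,x).
\end{gather*}
The set of \emph{stationary solutions} of the CME is
\[
\cP:=\{\pi\geq0:\ \pi(\s)=1,\ \pi Q(x)=0\ \ \forall x\in\s\}.
\]

\begin{assumption}[Existence of solutions and moment bound]
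\label{ass}
The set $\cP$ is non-empty. There are a function $w:\s\to[0,\infty)$, whose sublevel sets
\[
\s_r:=\{x\in\s:w(x)<r\},\qquad r=1,2,\dots,
\]
are finite, and a constant $c$ such that $\av{w}{\pi}\leq c$ for every $\pi\in\cP$.
\end{assumption}

This is Assumption~13 of Ref.~\onlinecite{KTSB}. The stationary equations that involve only states in the \emph{truncation} $\s_r$ are indexed by
\[
\cN_r:=\{x\in\s_r:q(z,x)=0\ \ \forall z\notin\s_r\}.
\]
Both $\s_r$ and $\cN_r$ increase with $r$. The sets $\s_r$ exhaust $\s$ and, because the columns of $Q$ have finite support, so do the sets $\cN_r$.

The LPs optimise over the polytope
\begin{equation}
\label{eq:polytope}
\cP^r:=\left\{\rho\geq0:
\begin{array}{l}
\rho Q(x)=0\quad\forall x\in\cN_r,\\
\rho(x)=0\quad\forall x\notin\s_r,\\
1-c/r\leq\rho(\s)\leq1,\\
\av{w}{\rho}\leq c
\end{array}\right\}.
\end{equation}
For $f:\s\to\mathbb{R}$, their values are
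\[
l^r_f:=\inf_{\rho\in\cP^r}\av{f}{\rho},\qquad
u^r_f:=\sup_{\rho\in\cP^r}\av{f}{\rho}.
\]
We denote by $\pi_{|r}$ the vector equal to $\pi$ on $\s_r$ and to zero elsewhere. Finally, we measure the growth of $f$ by
\[
\delta_r(f):=\sup_{x\notin\s_r}\frac{|f(x)|}{w(x)},
\]
with $\delta_r(f):=0$ if $\s_r=\s$.

\section{Bounding the stationary averages of the CME}
\label{sec:bounds}

We begin with an example in which the feasible points are explicit (Sec.~\ref{sec:bd}). The general proof (Sec.~\ref{sec:general}) does not depend on it.

\subsection{A simple example: birth-death processes}
\label{sec:bd}

Consider a birth-death process on $\s=\mathbb{N}$ with positive death rates at all $x\geq1$, and suppose that Assumption~\ref{ass} holds with $w(x)=x$. Then $\cN_r=\{0,\dots,r-2\}$, and the corresponding equations determine $\rho(1),\dots,\rho(r-1)$ from $\rho(0)$. Hence there is one stationary solution $\pi$, and each $\rho\in\cP^r$ equals $\theta\pi_{|r}$ for some $0\leq\theta\leq1/\pi(\s_r)$. For $\pi$-integrable $f$,
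\[
\av{f}{\rho}=\av{f}{\pi}\,\rho(\s)+\theta\sum_{x\in\s_r}\big(f(x)-\av{f}{\pi}\big)\pi(x).
\]
As $r\to\infty$, the first term tends to $\av{f}{\pi}$ by the mass constraint in~\eqref{eq:polytope}. The second tends to zero, whichever admissible $\theta$ is chosen.

Thus, once the objective has been centred, it suffices to recognise a \emph{multiple} of a stationary solution. In a general network, such a multiple appears only when the equations of all truncations are imposed together. The penalty introduced below lets us do this by making the partial sums of the centred objective monotone in $r$.

\subsection{The general approach: convergence via nested sets}
\label{sec:general}

The following is the main theorem of Ref.~\onlinecite{KTSB}, with the same hypotheses and conclusions. Neither uniqueness of the stationary solution nor non-explosivity of the chain is assumed.

\begin{theorem}[Convergent bounds of stationary averages]
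\label{thm}
Let Assumption~\ref{ass} hold and let $f:\s\to\mathbb{R}$. For all $\pi\in\cP$ and $r\geq1$,
\begin{equation}
\label{eq:basic}
l^r_f\leq\av{f}{\pi_{|r}}\leq u^r_f.
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $f\geq0$ outside $\s_r$, then $l^r_f\leq\av{f}{\pi}$.
\item If $f\leq0$ outside $\s_r$, then $\av{f}{\pi}\leq u^r_f$.
\item If $f$ is $\pi$-integrable, then
\[
l^r_f-c\,\delta_r(f)\leq\av{f}{\pi}\leq u^r_f+c\,\delta_r(f),
\]
the statement being vacuous if $\delta_r(f)=\infty$.
\item If $\delta_r(f)\to0$ as $r\to\infty$, then $f$ is integrable with respect to every $\pi\in\cP$, and
\begin{align*}
\lim_{r\to\infty}l^r_f&=l_f:=\inf_{\pi\in\cP}\av{f}{\pi},\\
\lim_{r\to\infty}u^r_f&=u_f:=\sup_{\pi\in\cP}\av{f}{\pi}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The bounds for fixed $r$ are obtained as in Ref.~\onlinecite{KTSB}. If $\delta_r(f)$ is finite, then
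\begin{equation}
\label{eq:tail}
\sum_{x\notin\s_r}|f(x)|\pi(x)\leq\delta_r(f)\av{w}{\pi}\leq c\,\delta_r(f).
\end{equation}
Taking $f=1$ gives $\pi(\s_r)\geq1-c/r$. Also, $\pi_{|r}Q=\pi Q=0$ on $\cN_r$ and $\av{w}{\pi_{|r}}\leq c$. Hence $\pi_{|r}\in\cP^r$, which proves~\eqref{eq:basic}. Parts (i)--(iii) follow by adding $\sum_{x\notin\s_r}f(x)\pi(x)$ to $\av{f}{\pi_{|r}}$ and using the sign of this sum or~\eqref{eq:tail}.

Now let $\delta_r(f)\to0$. By~\eqref{eq:tail}, $\av{|f|}{\pi}$ is bounded over $\cP$, so $u_f$ is finite. Letting $r\to\infty$ in~\eqref{eq:basic} for each $\pi$ gives $\liminf_r u^r_f\geq u_f$. Since $l^r_f=-u^r_{-f}$ and $l_f=-u_{-f}$, it remains to prove that $\limsup_r u^r_f\leq u_f$.

\emph{Step 1: Penalise the objective.} Fix $\varepsilon>0$ and set
\[
g:=f-u_f-\varepsilon w.
\]
Choose $k$ with $\delta_k(f)+|u_f|/k\leq\varepsilon$, so that $g\leq0$ outside $\s_k$. For $r\geq k$, let
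\begin{equation}
\label{eq:K}
\cK_r:=\left\{\rho\in[0,1]^{\s}:
\begin{array}{l}
\rho Q(x)=0\quad\forall x\in\cN_r,\\
\rho(\s_r)\leq1,\\
\sum_{x\in\s_r}g(x)\rho(x)\geq\varepsilon
\end{array}\right\}.
\end{equation}
The cube $[0,1]^{\s}$ is compact in the product topology. Each $\cK_r$ is closed, because its conditions are linear in finitely many coordinates. Furthermore, $\cK_{r+1}\subseteq\cK_r$, because $\cN_r$ and $\s_r$ increase and $g\leq0$ on $\s_{r+1}\setminus\s_r$.

\emph{Step 2: The sets $\cK_r$ are eventually empty.} Otherwise, by compactness, they have a common point $\rho$. It satisfies $\rho Q=0$ on $\s$ and $0<\rho(\s)\leq1$, where the strict inequality comes from the last condition in~\eqref{eq:K}. Hence $\pi:=\rho/\rho(\s)$ belongs to $\cP$. Since $f-u_f\geq g$,
\[
\sum_{x\in\s_r}\big(f(x)-u_f\big)\pi(x)\geq\frac{\varepsilon}{\rho(\s)}\geq\varepsilon\qquad\forall r\geq k.
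\]
Letting $r\to\infty$ gives $\av{f}{\pi}\geq u_f+\varepsilon$, which contradicts the definition of $u_f$.

\emph{Step 3: Remove the penalty.} Let $r$ be large enough that $\cK_r$ is empty. Any $\rho\in\cP^r$ lies in the cube and meets the first two conditions in~\eqref{eq:K}, so it fails the third. As $\rho$ vanishes outside $\s_r$, this means that $\av{g}{\rho}<\varepsilon$. By~\eqref{eq:polytope},
\begin{align*}
\av{f}{\rho}&=u_f\,\rho(\s)+\varepsilon\av{w}{\rho}+\av{g}{\rho}\\
&\leq u_f+|u_f|\,c/r+\varepsilon(c+1).
\end{align*}
Take the supremum over $\rho$, let $r\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{remark}[One-sided growth suffices]
\label{rem}
The limit $u^r_f\to u_f$ holds, with $u_f=-\infty$ allowed, as soon as $\delta_r(f^+)\to0$, where $f^+:=\max\{f,0\}$. Indeed, \eqref{eq:tail} bounds $\av{f^+}{\pi}$ over $\cP$. Hence $u_f<\infty$ and $\av{f}{\pi_{|r}}\to\av{f}{\pi}$ in $[-\infty,\infty)$, so that $\liminf_r u^r_f\geq u_f$. Steps~1--3 apply unchanged with $\delta_k(f^+)$ in place of $\delta_k(f)$ and any real $a\geq u_f$ in place of $u_f$, and give $\limsup_r u^r_f\leq a$.

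In particular, $l^r_f\to l_f$ for every $f\geq0$. A single moment bound therefore yields convergent lower bounds on moments of all orders, including those that grow faster than $w$.
\end{remark}

\subsection{The case of a unique distribution}
\label{sec:unique}

The convergence statements and computable error bounds in Corollaries~17, 20, 24 and~25 of Ref.~\onlinecite{KTSB} now follow without recourse to Ref.~\onlinecite{CILP}. Given a partition $\{A_i\}_{i\in\cI}$ of $\s$, define the marginal and its approximations by
\[
\hat\pi(i):=\pi(A_i),\quad
\hat l^r(i):=l^r_{1_{A_i}},\quad
\hat u^r(i):=u^r_{1_{A_i}}.
\]
The approximations vanish unless $A_i$ meets $\s_r$. The partition into single states gives the full distribution, in which case we omit the hats. We write $\|\mu\|:=\sup_B|\mu(B)|$ for the total variation norm.

\begin{corollary}[Approximations of a unique solution and its marginals]
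Let Assumption~\ref{ass} hold and let $\cP=\{\pi\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho^r\in\cP^r$ for all $r$ and $\delta_r(f)\to0$, then $\av{f}{\rho^r}\to\av{f}{\pi}$.
\item Both $\hat l^r$ and $\hat u^r$ converge pointwise to $\hat\pi$. Moreover, $0\leq\hat l^r\leq\hat\pi$ and
\begin{align*}
\|\hat\pi-\hat l^r\|&=1-\hat l^r(\cI)\to0,\\
\|\hat\pi-\hat u^r\|&\leq\max\{\hat u^r(\cI)-1+c/r,\ c/r\}.
\end{align*}
\item We have $\pi\leq u^r$ on $\s_r$, and $\av{f}{l^r}\to\av{f}{\pi}$ for every $\pi$-integrable $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), note that $l^r_f\leq\av{f}{\rho^r}\leq u^r_f$ and apply Theorem~\ref{thm}(iv). Indicator functions are non-negative and have $\delta_r\leq1/r$, so Theorem~\ref{thm} also gives the pointwise limits and
\[
0\leq\hat l^r(i)\leq\pi_{|r}(A_i)\leq\min\{\hat u^r(i),\hat\pi(i)\}.
\]
The claims about $\hat l^r$, and part (iii), follow from these inequalities and dominated convergence. Finally, for $B\subseteq\cI$ and $A:=\bigcup_{i\in B}A_i$,
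\begin{align*}
\hat\pi(B)-\hat u^r(B)&\leq\pi(A)-\pi_{|r}(A)\leq c/r,\\
\hat u^r(B)-\hat\pi(B)&\leq\hat u^r(B)-\pi_{|r}(A)\\
&\leq\hat u^r(\cI)-\pi(\s_r)\\
&\leq\hat u^r(\cI)-1+c/r.\qedhere
\end{align*}
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have proved the main theorem of Ref.~\onlinecite{KTSB} from the definitions. Our proof shares one tool with that of Refs.~\onlinecite{KTSB,CILP}, namely compactness under pointwise convergence, and dispenses with the others.

Firstly, we never show that mass is conserved in the limit. The common point in Step~2 may have any mass in $(0,1]$, because it is normalised. Secondly, we never pass the moment constraint to the limit, so Fatou's lemma is not needed. The sets $\cK_r$ contain neither this constraint nor the lower bound on the mass, and both enter only in the final inequality of Step~3. Thirdly, we never exchange a limit of vectors with an infinite sum, so the uniform tail estimate for feasible points and the weak$^*$ topology disappear. The only sums taken to a limit in Step~2 are partial sums for one fixed vector. Lastly, since the sets are nested, there are no optimal points or subsequences to select.

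Like the earlier proof, ours gives no rate of convergence. It also does not replace Ref.~\onlinecite{CILP} for its other purposes. That paper describes the accumulation points of optimal points when the solution is not unique, and it treats inhomogeneous equations, such as those of exit problems, whereas Step~2 uses the homogeneity of $\pi Q=0$.

On the other hand, the proof uses nothing about $Q$ beyond the finite support of its columns. Theorem~\ref{thm} and Remark~\ref{rem} therefore hold for any matrix with this property on a countable set. Examples include $P-I$ for a discrete-time chain with a column-finite transition matrix $P$, and models of bursty gene expression in which the bursts have unbounded size.

\end{document}
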